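\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\defi}[1]{{\bf #1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Synchronous rounding in the whole range]{Synchronous rounding in the whole range and a one-sided Connes lemma}
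\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a one-sided form of Connes' distribution lemma, with a linear error term, in an arbitrary von Neumann algebra. We deduce that, for all $\varepsilon<\alpha\leq\frac12$, an $\alpha$-synchronous game with commuting value $1-\varepsilon$ has synchronous value at least $\alpha+c(1-\varepsilon/\alpha)^2$. We construct games showing that both the range and the exponent are optimal.
\end{abstract}
\maketitle

The analysis of a non-local game is much easier when the strategies come from a trace, and rounding theorems allow one to reduce to this case. The known ones apply to strategies that are almost perfect. In this note we determine how far from perfect a strategy may be. We start with the terminology, which is that of \cite{MdlS}.

A \defi{synchronous game} $\cG=(X,\nu,A,D)$ consists of finite sets $X$ and $A$, a symmetric probability measure $\nu$ on $X\times X$ with marginal $\mu$, and a $\{0,1\}$-valued function $D$ such that $D(x,y,a,b)=D(y,x,b,a)$ and $D(x,x,a,b)=1_{a=b}$. It is \defi{$\alpha$-synchronous} if $\nu(x,x)\geq\alpha\mu(x)$ for all $x$.

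A \defi{commuting strategy} is a correlation $\cP_{x,y}(a,b)=\langle p^x_a\tilde p^y_b\xi,\xi\rangle$, where $\xi$ is a unit vector and the partitions of unity (PVMs) $(p^x_a)_a$ commute with the PVMs $(\tilde p^y_b)_b$. Its \defi{value} and its \defi{defect} are
\[ \val(\cG,\cP)=\int\sum_{a,b}D(x,y,a,b)\cP_{x,y}(a,b)\,d\nu(x,y)\quad\text{and}\quad \int\sum_{a\neq b}\cP_{x,x}(a,b)\,d\mu(x).\]
The strategy is \defi{synchronous} if $\cP_{x,x}(a,b)=0$ whenever $a\neq b$. Equivalently \cite[Theorem 5.5]{PSSTW}, $\cP_{x,y}(a,b)=\tau(r^x_ar^y_b)$ for PVMs in a von Neumann algebra with a tracial state $\tau$. We write $\val^s(\cG)$ for the supremum of the values of synchronous strategies.

An $\alpha$-synchronous game trivially satisfies $\val^s(\cG)\geq\alpha$. Marrakchi and de la Salle \cite{MdlS} proved that if it has a commuting strategy with value $\geq1-\varepsilon$, then $\val^s(\cG)\geq1-c(\varepsilon/\alpha)^{\frac14}$. This carries no information unless $\varepsilon/\alpha$ is below a small constant. Our main result covers every $\varepsilon<\alpha$, and gives the gain over the trivial bound up to a universal factor.

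\begin{theorem}\label{thm:main} Let $0<\varepsilon<\alpha\leq\frac12$.
\begin{enumerate}
\item Every $\alpha$-synchronous game with a commuting strategy of value $\geq1-\varepsilon$ has a synchronous strategy of value at least
\[ \max\Big(\alpha+\frac{1-\alpha}{20}\Big(1-\frac\varepsilon\alpha\Big)^2,\ 1-6\sqrt{\varepsilon/\alpha}\Big).\]
\item There is an $\alpha$-synchronous game $\cG$ with a finite-dimensional strategy of value $\geq1-\varepsilon$ and
\[ \val^s(\cG)\leq\alpha+600(1-\alpha)\Big(1-\frac\varepsilon\alpha\Big)^2.\]
\end{enumerate}
\end{theorem}

Letting $\varepsilon$ increase to $\alpha$ in (2), we see that nothing better than the trivial bound holds for $\varepsilon\geq\alpha$. Theorem~\ref{thm:main} is a consequence of the following statement, in which $\alpha$ does not appear and which also settles the case $\alpha>\frac12$ (Corollary~\ref{cor:games}). It says that rounding can be guaranteed exactly when the value exceeds the defect.

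\begin{theorem}\label{thm:defect}\
\begin{enumerate}
\item If a synchronous game has a commuting strategy with value $w$ and defect $\delta$, then it has a synchronous strategy with value at least $\frac15(\sqrt w-\sqrt\delta)_+^2$.
\item Let $0\leq\delta<w\leq1$ and $\eta>0$. There is a synchronous game $\cG$ with a finite-dimensional strategy of value $\geq w-\eta$ and defect $\leq\delta$, such that $\val^s(\cG)\leq2304(\sqrt w-\sqrt\delta)^2$.
\end{enumerate}
\end{theorem}

The first dimension-free rounding theorem is due to Vidick \cite{Vid}, in finite dimension. It was extended to commuting strategies in \cite{MdlS} and, independently, by Lin \cite{Lin}. Culf \cite{Culf} adapted \cite{MdlS} to projection games, again with the exponent $\frac14$. All these results concern small errors. In that regime the second bound of Theorem~\ref{thm:main}(1) replaces $\frac14$ by $\frac12$. It is a by-product of our method, and we do not discuss its optimality, nor that of the numerical constants.

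As in \cite{Vid,MdlS}, we cut the density of the state by a spectral projection. These papers control the error with Connes' lemma \cite[Lemma 1.2.6]{Con}. We use instead a one-sided inequality (Proposition~\ref{prop:onesided}) whose error term is linear with constant $1$, and this is what gives the exact threshold. For the examples, we first treat a model where Alice's answer is a quantum state. We then make her answer classical, using port-based teleportation \cite{IH} and a repetition argument in the style of Feige and Kilian \cite{FK,KV}.

\section{A one-sided Connes lemma}

Let $\cM$ be a von Neumann algebra. We use the following standard facts, for which we refer to \cite{Haa} and \cite[Section 1]{MdlS}. The \defi{core} $c(\cM)$ carries a normal faithful semifinite trace $\tau$ and an action $\theta$ of $\R$, with fixed point algebra $\cM$, such that $\tau\circ\theta_s=e^{-s}\tau$. Haagerup's space $L_p(\cM)$ consists of the $\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/p}x$. There is a functional $\tr$ on $L_1(\cM)$, with the trace property, which identifies $L_1(\cM)$ with $\cM_*$ and gives the scalar product of $L_2(\cM)$. It satisfies
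\begin{equation}\label{eq:tr} \tau(zx)=\tr\Big(\Big(\int_\R\theta_s(z)\,ds\Big)x\Big)\end{equation}
for $x\in L_1(\cM)^+$ and $z\in c(\cM)^+$ such that the integral is bounded. We write $L_2(\tau)$ for the tracial $L_2$ space of $c(\cM)$, and $\chi=\chi_{(1,\infty)}$. For $k\in L_2(\cM)^+$ we have $\tau(\chi(k))=\|k\|_{L_2(\cM)}^2$.

\begin{proposition}\label{prop:onesided} Let $k,\kappa\in L_2(\cM)^+$ and $v,z\in\cM$ with $\|z\|\leq1$. Then
\[ \|zkv\|_{L_2(\cM)}\leq\|z\chi(k)v\chi(\kappa)\|_{L_2(\tau)}+\|kv-v\kappa\|_{L_2(\cM)}.\]
\end{proposition}

For the proof, let $e\in\cM$ be the support of $\kappa$, and put $W\xi=\xi\,\kappa^{-1}\chi(\kappa)$ for $\xi\in L_2(\cM)$. Since $\int\theta_s(\kappa^{-2}\chi(\kappa))\,ds=e$, formula \eqref{eq:tr} gives
\[ \|W\xi\|_{L_2(\tau)}=\|\xi e\|_{L_2(\cM)}.\]
On the Hilbert space $L_2(\tau)e$, let $L$ be the left multiplication by $k$ and $R$ the right multiplication by $\kappa$. These are strongly commuting positive self-adjoint operators and $R$ is injective, so we can define $\Delta=LR^{-1}$ by functional calculus.

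\begin{lemma}\label{lem:average} For all $\xi,\xi'\in L_2(\cM)$, we have $\langle\chi(L)W\xi,W\xi'\rangle=\langle\min(1,\Delta^2)W\xi,W\xi'\rangle$.
\end{lemma}
\begin{proof} By polarization we may assume that $\xi=\xi'$. Let $t=e^{s/2}\geq1$. The map $t\theta_s$ is a unitary of $L_2(\tau)e$. It conjugates $L$ to $L/t$ and $R$ to $R/t$, so it commutes with $\Delta$. Moreover $\theta_s(W\xi)=\chi_{(t,\infty)}(R)W\xi$. Hence, for every Borel set $I\subset\R_+$,
\[ \|\chi_I(\Delta)\chi_{(t,\infty)}(R)W\xi\|^2=t^{-2}\|\chi_I(\Delta)W\xi\|^2.\]
So the joint spectral measure of $(\Delta,R)$ at $W\xi$ is the product of the spectral measure of $\Delta$ with the probability measure $2t^{-3}dt$ on $(1,\infty)$. It remains to note that $\chi(L)=\chi(\Delta R)$ and that $\int_1^\infty\chi(rt)\,2t^{-3}dt=\min(1,r^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onesided}] Let $u=W(v\kappa)=v\chi(\kappa)$. Truncating $k$, we see that $u$ is in the domain of $\Delta$ and that $\Delta u=W(kv)$. The vector $u'=z^*z\Delta u=W(z^*zkv)$ is in the range of $W$, so Lemma~\ref{lem:average} gives
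\[ \|z\Delta u\|^2=\langle\Delta u,u'\rangle=\langle\chi(L)u,u'\rangle+\langle(\Delta-\min(1,\Delta^2))u,u'\rangle.\]
We have $|r-\min(1,r^2)|\leq|r-1|$ for every $r\geq0$. Therefore the right-hand side is at most $(\|z\chi(L)u\|+\|\Delta u-u\|)\,\|z\Delta u\|$. This means that
\[ \|zkve\|_{L_2(\cM)}\leq\|z\chi(k)v\chi(\kappa)\|_{L_2(\tau)}+\|(kv-v\kappa)e\|_{L_2(\cM)}.\]
We also have $\|zkv(1-e)\|_{L_2(\cM)}\leq\|(kv-v\kappa)(1-e)\|_{L_2(\cM)}$, because $\kappa(1-e)=0$. We conclude by the triangle inequality in $\R^2$.
\end{proof}

We will use the proposition in the following form. Recall that a \defi{POVM} is a finite family of positive operators with sum $1$.

\begin{corollary}\label{cor:povm} Let $k\in L_2(\cM)^+$ have norm $1$, and let $q=\chi(k)$. Let $(p_a)_a\subset\cM$ be a POVM and $s=\sum_a\tr(p_akp_ak)$. There are operators $0\leq F_a\leq qp_aq$ in $c(\cM)$, with $\sum_a\tau(\supp F_a)\leq1$, such that for all positive contractions $\Pi_a\in\cM$,
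\[ \Big(\sum_a\tr(\Pi_akp_ak)\Big)^{\frac12}\leq\Big(\sum_a\tau(\Pi_aF_a)\Big)^{\frac12}+\sqrt{1-s}.\]
\end{corollary}
\begin{proof} Put $v_a=p_a^{1/2}$, $\kappa_a=v_akv_a$ and $F_a=qv_a\chi(\kappa_a)v_aq$. In $L_2(\cM)$ we have $\sum_a\|\kappa_a\|^2=s$ and $\langle kv_a,v_a\kappa_a\rangle=\|\kappa_a\|^2$, so
\[ \sum_a\|kv_a-v_a\kappa_a\|^2\leq\sum_a\big(\|kv_a\|^2-\|\kappa_a\|^2\big)=1-s.\]
Moreover $\sum_a\tau(\supp F_a)\leq\sum_a\tau(\chi(\kappa_a))=s\leq1$. Apply Proposition~\ref{prop:onesided} to $k,\kappa_a,v_a$ and $z=\Pi_a^{1/2}$, and then the triangle inequality in $\ell_2$.
\end{proof}

\section{Applications to correlations}

The next theorem contains Theorem~\ref{thm:defect}(1). It shows in addition that the rounding does not depend on the rules of the game.

\begin{theorem}\label{thm:correlations} Let $\mu$ be a probability measure on $X$ and $\cP$ a commuting strategy with defect $\delta$. There are synchronous strategies $\cS$ and $\cS'$ such that, for every synchronous game $\cG=(X,\nu,A,D)$ with marginal $\mu$, and with $w=\val(\cG,\cP)$,
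\[ \val(\cG,\cS)\geq\tfrac15(\sqrt w-\sqrt\delta)_+^2\quad\text{and}\quad\val(\cG,\cS')\geq1-4\sqrt\delta-9(1-w+\delta).\]
\end{theorem}

We have to produce PVMs from families of operators that may be far from projections. Let $\cN$ be a II$_1$ factor. Say that a family $(F_a)_{a\in A}\subset\cN^+$ is \defi{realizable} if there are a von Neumann algebra $\mathcal B$ with a tracial state and a PVM $(r_a)_a\subset\cN\overline\otimes\mathcal B$ such that $(\mathrm{id}\otimes\tau)(r_a)\geq F_a$ for all $a$. Taking direct sums, we see that realizable families form a convex set.

Suppose that $(F^x_a)_a$ is realizable for every $x\in X$, and view the PVMs $r^x$ in $\cN\overline\otimes\bigotimes_x\mathcal B_x$. They define a synchronous strategy $\cS$ with $\cS_{x,y}(a,b)\geq\tau(F^x_aF^y_b)$ for $x\neq y$. Since $\cS$ always wins when $x=y$, we get
\begin{equation}\label{eq:realize} \val(\cG,\cS)\geq\int\sum_{a,b}D(x,y,a,b)\tau(F^x_aF^y_b)\,d\nu(x,y).\end{equation}

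Other ways of simulating measurements by projective ones with a constant loss can be found in \cite{KRT,KO}. We need the following elementary one.

\begin{lemma}\label{lem:realizable} Let $(F_a)_{a\in A}\subset\cN^+$.
\begin{enumerate}
\item If $\sum_aF_a\leq1$ and $\sum_a\tau(\supp F_a)\leq1$, then $(F_a)_a$ is realizable.
\item If $\sum_aF_a=1$, then $(\frac25F_a)_a$ is realizable.
\end{enumerate}
\end{lemma}
\begin{proof} (1) As $\cN$ is a II$_1$ factor, there are a PVM $(f_a)_a$ and partial isometries $u_a$ with $u_au_a^*=\supp F_a$ and $u_a^*u_a\leq f_a$. The operator $Z=\sum_aF_a^{1/2}u_a$ satisfies $Zf_aZ^*=F_a$, so it is a contraction. Write $Z=U|Z|$ with $U$ unitary. Then $Z$ is the midpoint of the unitaries $U_\pm=U(|Z|\pm i\sqrt{1-|Z|^2})$, and so $\frac12\sum_\pm U_\pm f_aU_\pm^*\geq F_a$. We can take $\mathcal B=\C^2$.

(2) Let $n=|A|$, and let $(a_j,t_j)_{j\leq n}$ be independent and uniform in $A\times[0,1]$. Consider the random projections $e_{j,a}=1_{a_j=a}\chi_{(t_j,\infty)}(F_a)$ and $e_j=\sum_ae_{j,a}$. Their means are $F_a/n$ and $1/n$. Put
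\[ V_j=(1-e_1)\cdots(1-e_j),\qquad F'_a=\sum_{j=1}^nV_{j-1}e_{j,a}V_{j-1}^*,\]
with $V_0=1$. Realize the random variables in the hyperfinite II$_1$ factor $\cR$. In the factor $\cN\overline\otimes\cR$ we have $\sum_aF_a'=1-V_nV_n^*\leq1$ and $\sum_a\tau(\supp F'_a)\leq\sum_{j,a}\tau(e_{j,a})=1$, so (1) applies to $(F_a')_a$. By independence and the Schwarz inequality,
\[ \E F'_a\geq\frac1n\sum_{j=1}^n(\E V_{j-1})F_a(\E V_{j-1})^*=\frac1n\sum_{j=1}^n\Big(1-\frac1n\Big)^{2j-2}F_a\geq\frac{1-e^{-2}}2F_a\geq\frac25F_a.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correlations}] Let $\cM$ be the von Neumann algebra generated by the $p^x_a$. Let $k\in L_2(\cM)^+$ be the square root of the density of the state $\langle\cdot\,\xi,\xi\rangle$. There are POVMs $(p'^y_b)_b\subset\cM$ such that
\[ \cP_{x,y}(a,b)=\tr(p^x_akp'^y_bk),\]
see the proof of \cite[Theorem 2.1]{MdlS}. From now on we only use that $p^x$ and $p'^x$ are POVMs. Exchanging them changes neither the defect nor the value at any synchronous game. The form $(u,u')\mapsto\tr(uku'k)$ is positive semidefinite on self-adjoint elements. So, by the Cauchy--Schwarz inequality, we may assume after such an exchange that
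\begin{equation}\label{eq:self} \int\sum_a\tr(p^x_akp^x_ak)\,d\mu(x)\geq1-\delta.\end{equation}

The projection $q=\chi(k)$ has trace $1$. Embed $qc(\cM)q$ in a II$_1$ factor $\cN$, preserving the trace (for example by a free product). Let $(F^x_a)_a$ be the family that Corollary~\ref{cor:povm} associates with $p^x$. It is realizable by Lemma~\ref{lem:realizable}(1). Given POVMs $(u^y_b)_b\subset\cM$, apply the corollary with $\Pi_a=\sum_bD(x,y,a,b)u^y_b$. By \eqref{eq:self} and the triangle inequality in $L_2(\nu)$, we obtain
\begin{equation}\label{eq:key} \Big(\int\sum_{a,b}D\,\tr(p^x_aku^y_bk)\,d\nu\Big)^{\frac12}\leq\Big(\int\sum_{a,b}D\,\tau(F^x_a\,qu^y_bq)\,d\nu\Big)^{\frac12}+\sqrt\delta.\end{equation}

Let $\cS$ be the strategy associated with the families $(\frac12F^x_a+\frac15qp'^x_aq)_a$, which are realizable by Lemma~\ref{lem:realizable} and convexity. In \eqref{eq:realize}, keep only the two cross terms. They are equal because the game is symmetric. By \eqref{eq:key} with $u=p'$, each of them is at least $\frac1{10}(\sqrt w-\sqrt\delta)_+^2$. This proves the first inequality.

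Let $\cS'$ be the strategy associated with the families $(F^x_a)_a$, and let $w_0$ be the value of the correlation $\tr(p^x_akp^y_bk)$. Corollary~\ref{cor:povm} with $\Pi_a=1$ gives $\int\sum_b\tau(qp^y_bq-F^y_b)\,d\mu\leq2\sqrt\delta$. Together with \eqref{eq:realize} and \eqref{eq:key} for $u=p$, this yields
\[ \val(\cG,\cS')\geq(\sqrt{w_0}-\sqrt\delta)_+^2-2\sqrt\delta\geq w_0-4\sqrt\delta.\]
It remains to compare $w_0$ with $w$. Let $v^x_a\geq p^x_a$ and $v'^x_a\geq p'^x_a$ be the square roots of $p^x_a$ and $p'^x_a$. With norms in $L_2(\cM)$,
\[ \int\sum_a\|v^x_ak-kv'^x_a\|^2d\mu=2-2\int\sum_a\tr(v^x_akv'^x_ak)\,d\mu\leq2\delta.\]
By \eqref{eq:self} the same bound holds with $v$ in place of $v'$, so $\int\sum_a\|k(v^x_a-v'^x_a)\|^2d\mu\leq8\delta$. Now $1-w=\int\sum_{a,b}(1-D)\|v^x_akv'^y_b\|^2d\nu$, and $1-w_0$ is the same expression with $v$ in place of $v'$. Hence $1-w_0\leq(\sqrt{1-w}+\sqrt{8\delta})^2\leq9(1-w+\delta)$.
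\end{proof}

If $\cP$ is finite-dimensional, then $c(\cM)=L_\infty(\R)\otimes\cM$ and we can take $\cN=\cR$. All the algebras above are then hyperfinite, so $\cS$ and $\cS'$ are limits of finite-dimensional synchronous strategies. Our bounds therefore also hold in the setting of \cite{Vid}.

\section{Applications to games}

Let $\alpha\in(0,1)$. For a synchronous game $\cG'=(X,\nu',A,D)$ with marginal $\mu$, let $\cG'_\alpha$ be the game in which $\nu'$ is replaced by $\alpha\mu(x)1_{x=y}+(1-\alpha)\nu'(x,y)$. The games of this form are exactly the $\alpha$-synchronous games. For a strategy $\cP$ with defect $\delta$,
\begin{equation}\label{eq:split} \val(\cG'_\alpha,\cP)=\alpha(1-\delta)+(1-\alpha)\val(\cG',\cP).\end{equation}
This leads us to define
\[ \Lambda(\alpha,\varepsilon)=\min\big\{(\sqrt w-\sqrt\delta)_+^2\ \big|\ \delta,w\in[0,1],\ \alpha\delta+(1-\alpha)(1-w)\leq\varepsilon\big\}.\]
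This number is positive if and only if $\varepsilon<\min(\alpha,1-\alpha)$.

\begin{corollary}\label{cor:games} Let $0<\varepsilon<\min(\alpha,1-\alpha)$. Every $\alpha$-synchronous game $\cG$ with a commuting strategy of value $\geq1-\varepsilon$ satisfies $\val^s(\cG)\geq\alpha+\frac15(1-\alpha)\Lambda(\alpha,\varepsilon)$. This becomes false if $\frac15$ is replaced by $2400$.
\end{corollary}
\begin{proof} The inequality follows from \eqref{eq:split} and Theorem~\ref{thm:defect}(1). For the second assertion, take a minimizer $(\delta,w)$ and replace it by $(t\delta,1-t(1-w))$ with $t<1$ close to $1$, so that the constraint becomes strict. Then use \eqref{eq:split} and Theorem~\ref{thm:defect}(2), proved in the next section, with $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)] Write the game as $\cG'_\alpha$. Let $\delta$ be the defect of the given strategy, $w$ its value at $\cG'$, and $t=\varepsilon/\alpha$. As $\alpha\leq\frac12$, \eqref{eq:split} gives $1-w+\delta\leq t$. Hence $\sqrt w-\sqrt\delta\geq\frac12(w-\delta)\geq\frac12(1-t)$. By Theorem~\ref{thm:correlations} and \eqref{eq:split},
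\[ \val(\cG'_\alpha,\cS)\geq\alpha+\tfrac1{20}(1-\alpha)(1-t)^2\quad\text{and}\quad\val(\cG'_\alpha,\cS')\geq1-4\sqrt t-9t.\]
If $\sqrt t\leq\frac29$, the last quantity is at least $1-6\sqrt t$. Otherwise $1-6\sqrt t$ is negative.
\end{proof}

\section{Optimality}

The heart of the matter is to find a game with a strategy that almost always wins and has defect $1-\gamma$, while the synchronous value is only $O(\gamma^2)$.

\subsection{A steering test}
For a unit vector $\psi$, let $[\psi]$ be the projection onto $\C\psi$. A \defi{steering test} is a finite family $\Psi=(\psi^y_b)_{y\in Y,b\in B}$ of unit vectors of $\R^d$. One should imagine that Bob receives a uniformly random $y$ and answers $b$, while Alice, who has no question, must hand over the state $\psi^y_b$.

A \defi{perfect strategy with agreement $s$} consists of a real positive $d\times d$ matrix $k$ with $\Tr(k^2)=1$ and POVMs $(p^y_b)_b$ of real matrices such that, for all $y$ and $b$,
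\[ kp^y_bk\in\R[\psi^y_b]\quad\text{and}\quad\sum_{b'}\Tr(p^y_{b'}kp^y_{b'}k)\geq s.\]
The \defi{tracial value} of the test is
\[ \val^{tr}(\Psi)=\sup\ \E_y\sum_b\tau\big(F^y_b\,\Phi([\psi^y_b])\big).\]
The supremum is over von Neumann algebras $\cN$ with a normal faithful semifinite trace $\tau$, completely positive maps $\Phi\colon M_d(\C)\to\cN$ and operators $F^y_b\in\cN^+$, such that $\Phi(1)$ and every $\sum_bF^y_b$ have norm $\leq1$ and trace $\leq1$.

\begin{proposition}\label{prop:steering} For every integer $m\geq2$ there is a steering test $\Psi$, with $d\geq3$, which has a perfect strategy with agreement $\frac1{4m}$ and satisfies $\val^{tr}(\Psi)<\frac4{m^2}$.
\end{proposition}

The state below is spread over many scales, like the embezzling states of \cite{LTW}. The use of random signs and of the non-commutative Khintchine inequality against maximally entangled states goes back to Junge and Palazuelos \cite{JP}; see \cite{YMH} for steering. Games that have a perfect strategy, but none with a maximally entangled state, were found by Lalonde \cite{Lal}.

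\begin{proof} Let $n$ be a large power of $2$. Write $\R^d=\bigoplus_{j=1}^{2m^2}\R^{n^j}$, with the coordinates numbered in this order. Let $I_j$ be the set of coordinates of the $j$-th summand and $E_j$ the projection onto it. Put $k=\sum_j(2m^2n^j)^{-1/2}E_j$.

A question is a pair $y=(J,\sigma)$, where $J\subset\{m^2+1,\dots,2m^2\}$ has $m$ elements and $\sigma\in\{\pm1\}^d$. For $c\in J\cup\{0\}$ we define weights $\rho_{c,j}$ and an integer $N_c$ as follows, all the weights not listed being zero.
\begin{itemize}
\item If $c\in J$, then $\rho_{c,c}=1$, $\rho_{c,j}=\frac1m$ for $j\leq m^2$, and $N_c=2n^c$.
\item If $c=0$, then $\rho_{0,j}=1$ for $j>m^2$ with $j\notin J$, and $N_0=2n^{2m^2}$.
\end{itemize}
Then $\sum_c\rho_{c,j}=1$ for every $j$, and $I_j\subset\{1,\dots,N_c\}$ whenever $\rho_{c,j}\neq0$. Let $H^c$ be a Hadamard matrix of size $N_c$. The answers are the pairs $b=(c,l)$ with $l\leq N_c$, and we set
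\[ v_b=N_c^{-\frac12}\sum_{j:\rho_{c,j}\neq0}\rho_{c,j}^{\frac12}\sum_{i\in I_j}\sigma_iH^c_{l,i}e_i,\qquad p^y_b=v_bv_b^*,\qquad\psi^y_b=\frac{kv_b}{\|kv_b\|}.\]
There are at most $2(m+1)n^{2m^2}$ answers. To make their set independent of $y$, we repeat one vector $\psi^y_b$ as often as needed, with POVM elements equal to $0$. This does not change the tracial value.

We have $\sum_lp^y_{(c,l)}=\sum_j\rho_{c,j}E_j$, so $p^y$ is a POVM. If $b=(c,l)$ with $c\in J$, then $\langle kv_b,v_b\rangle\geq\frac12(2m^2n^c)^{-1/2}$. So each $c\in J$ contributes at least $\frac1{4m^2}$ to $\sum_b\langle kv_b,v_b\rangle^2$, and we have a perfect strategy with agreement $\frac1{4m}$.

Now let $\Phi$ and $F^y_b$ be as in the definition of $\val^{tr}$, and expand $[\psi^y_b]=\sum_{j,j'}E_j[\psi^y_b]E_{j'}$. The number $\|E_j\psi^y_b\|^2=\rho_{c,j}/\sum_{j'}\rho_{c,j'}$ is at most $\frac1m$ if $j\in J$, and at most $\frac2{m^2}$ otherwise. A given $j$ belongs to $J$ with probability at most $\frac1m$. So the terms with $j=j'$ contribute at most
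\[ \sum_j\E_y\big(\max_b\|E_j\psi^y_b\|^2\big)\,\tau(\Phi(E_j))\leq\frac3{m^2}.\]

It remains to show that, for $j<j'$ and $Z_b=\Phi(E_j[\psi^y_b]E_{j'})$, the quantity $\E_y\sum_b|\tau(F^y_bZ_b)|$ tends to $0$ as $n\to\infty$, uniformly in $\Phi$ and $F$. Fix $J$ and the signs outside $I_{j'}$. Then $Z_b=\sum_{i\in I_{j'}}\sigma_iz_{b,i}$, where $z_{b,i}=\pm n^{-j'/2}\Phi(u_be_i^*)$ for a vector $u_b$ of norm $\leq1$ in the range of $E_j$. Let
\[ S=n^{-j'}\sum_{h\in I_j,\,i\in I_{j'}}\Phi(e_{hi})\Phi(e_{hi})^*.\]
The Cauchy--Schwarz inequality gives the first of the following bounds, and the Schwarz inequality for $\Phi$ gives the other two:
\[ \sum_iz_{b,i}z_{b,i}^*\leq S,\qquad\sum_iz_{b,i}^*z_{b,i}\leq\frac1n\Phi(1),\qquad\tau(S)\leq n^{j-j'}\tau(\Phi(E_{j'}))\leq\frac1n.\]
The projection $f=\chi_{(n^{-1/2},\infty)}(S)$ has trace $\leq n^{-1/2}$. As $\|Z_b\|\leq1$,
\[ \sum_b|\tau(F^y_bfZ_b)|\leq\Big(\sum_b\tau(F^y_bf)\Big)^{\frac12}\Big(\sum_b\tau(F^y_b)\Big)^{\frac12}\leq n^{-\frac14}.\]
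For the rest we use the non-commutative Khintchine inequality \cite{LP,PX}: for $2\leq p<\infty$,
\[ \Big(\E\Big\|\sum_i\sigma_iz_i\Big\|_p^p\Big)^{\frac1p}\leq C_p\max\Big(\Big\|\sum_iz_iz_i^*\Big\|_{p/2},\Big\|\sum_iz_i^*z_i\Big\|_{p/2}\Big)^{\frac12}.\]
For $z_i=(1-f)z_{b,i}$, both sums on the right have norm and trace at most $n^{-1/2}$, so the right-hand side is at most $C_pn^{-1/4}$. Take $p=16m^2$. Since $\sum_b\|F^y_b\|_{p'}^{p'}\leq1$, H\"older's inequality gives
\[ \E\sum_b|\tau(F^y_b(1-f)Z_b)|\leq\Big(\sum_b\E\|(1-f)Z_b\|_p^p\Big)^{\frac1p}\leq C_p(2m+2)^{\frac1p}n^{-\frac18}.\qedhere\]
\end{proof}

\subsection{From steering tests to games}

\begin{proposition}\label{prop:compile} Let $\Psi$ be a steering test, with $d\geq3$, which has a perfect strategy with agreement $s$. For every $\eta>0$ there is a synchronous game $\cG$ with $\val^s(\cG)\leq\val^{tr}(\Psi)+\eta$ which has a finite-dimensional strategy of value $\geq1-\eta$ and defect $\leq1-\frac s2$.
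\end{proposition}

Alice will teleport her state to Bob, who will test it himself. To keep him honest, this test is hidden among many rounds, a few of which are checked against Alice. Port-based teleportation was used to construct Bell inequalities in \cite{BCG}. The telescoping argument in Lemma~\ref{lem:relations} is modelled on \cite{FK} and on its quantum version by Kempe and Vidick \cite{KV}.

Let $\cK=(\C^d)^{\otimes N}$. For $g\in M_d(\C)$, let $g_a$ denote $g$ acting on the $a$-th factor of $\cK$. Port-based teleportation (\cite{IH}, see \cite{BK} for the worst-case error) provides, for $N$ large enough, a POVM $(G_a)_{a\leq N}$ on $\C^d\otimes\cK$ such that
\begin{equation}\label{eq:pbt} d^{-N}\sum_a\Tr\big(G_a([\psi]\otimes[\psi]_a)\big)\geq1-\eta\quad\text{for every unit vector }\psi\in\R^d.\end{equation}
We fix such an $N$. A \defi{line} is a real rank one projection on $\cK$, and a \defi{frame} is a set of lines with sum $1$. For every $(y,b)$, choose a frame $x(y,b)$ which diagonalizes the commuting projections $[\psi^y_b]_a$, $a\leq N$.

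\subsubsection*{The game} It depends on a finite set $\cX$ of frames containing all the $x(y,b)$, and on integers $r_0\geq1$ and $T>|B|r_0$. The referee picks $y\in Y$ and $r\in\{0,\dots,r_0-1\}$ uniformly. He picks distinct rounds $j$ and $t_{b,i}$ ($b\in B$, $1\leq i\leq r$) uniformly in $\{1,\dots,T\}$. He forms an array $\bx=(x_{t,b})_{t\leq T,b\in B}$ whose $j$-th row is $x(y,\cdot)$ and whose other entries are independent and uniform in $\cX$. Finally he picks a uniform line $z_{b,i}$ in each frame $x_{t_{b,i},b}$.
\begin{itemize}
\item Bob's question is $(y,\bx)$. He answers some $b\in B$ and a line $\zeta_t\in x_{t,b}$ for every $t$.
\item Alice's question is $j$ together with the set of pairs $(t_{b,i},z_{b,i})$, \emph{without their indices $(b,i)$}. She answers some $a\leq N$ and a bit for each pair.
\end{itemize}
They win if $\zeta_j\leq[\psi^y_b]_a$ and if, for each of Alice's pairs $(t,z)$ such that $z\in x_{t,b}$, her bit is $1_{\zeta_t=z}$.

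We make this a synchronous game $\cG(\cX,r_0,T)$ by handing the two questions to the players in a random order. Ill-formed answers lose. The diagonal has measure $0$, and $D$ is defined there as required.

\begin{lemma}\label{lem:complete} The game $\cG(\cX,r_0,T)$ has a finite-dimensional strategy with value $\geq1-\eta$ and defect $\leq1-\frac s2$.
\end{lemma}
\begin{proof} The players share $\sum_{i,i'}k_{ii'}e_i\otimes e_{i'}$ and $T$ copies of the standard maximally entangled state of $\cK\otimes\cK$. A player who receives Bob's question measures $p^y$ on $\C^d$, obtains $b$, and measures $x_{t,b}$ on the $t$-th copy of $\cK$. A player who receives Alice's question measures $(G_a)_a$ on $\C^d$ and the $j$-th copy, and $(z,1-z)$ on the $t$-th copy for each pair $(t,z)$.

Lines are real, so the condition on the bits always holds. The other condition holds with probability $\E_y\sum_{a,b}d^{-N}\Tr(G_a(kp^y_bk\otimes[\psi^y_b]_a))$, which is at least $1-\eta$ by \eqref{eq:pbt}. Bob's questions have $\mu$-measure $\frac12$. Two players who receive the same such question obtain the same $b$ with probability $\geq s$, and in that case they also obtain the same lines. Naimark's theorem turns the POVMs into PVMs.
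\end{proof}

\subsubsection*{Synchronous strategies} Fix a synchronous strategy for $\cG(\cX,r_0,T)$, given by PVMs in $(\cN,\tau)$. Let $\lambda$ be the law of a uniform line in a uniform frame of $\cX$. Given this line, the frame is uniform among those which contain it.

A \defi{record} of length $r$ is a tuple $\omega=(j,(t_i,z_i,\ell_i)_{i\leq r})$ made of distinct rounds $j,t_1,\dots,t_r$, lines $z_i$ in the support of $\lambda$, and bits $\ell_i$. We put a measure on records by taking $r<r_0$ and the rounds uniformly, the $z_i$ independently with law $\lambda$, and the \emph{counting} measure on the bits. Let $\tilde\cN$ be the algebra of $\cN$-valued functions on this measure space, with the trace $\tilde\tau=\int\tau$. We define positive contractions $F^y_b$, $F^y_{b,u,z}$ and $U_a$ in $\tilde\cN$ as follows.
\begin{itemize}
\item Take the sum of the projections of the question $(y,\bx)$ over the answers $(b,\zeta)$ such that $1_{\zeta_{t_i}=z_i}=\ell_i$ for all $i$. Then $F^y_b(\omega)$ is its mean for $\bx$ uniform in $\cX^{T\times B}$, conditioned on $z_i\in x_{t_i,b}$ for all $i$. It does not depend on $j$.
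\item For $u\in\cX^B$ and $z\in u_b$, $F^y_{b,u,z}(\omega)$ is defined in the same way, except that we also condition the $j$-th row of $\bx$ to be $u$, and keep only the answers with $\zeta_j=z$.
\item Take Alice's question made of $j$, the pairs $(t_i,z_i)$ and $(|B|-1)r$ further random pairs (with distinct uniform new rounds and independent lines of law $\lambda$). Then $U_a(\omega)$ is the mean of the sum of her projections over the answers with first component $a$ and bit $\ell_i$ at each $(t_i,z_i)$.
\end{itemize}
Summing over the bits shows that all these elements have trace $\leq1$. Below, $o(1)$ denotes a number, or an element of $L_2(\tilde\tau)$, which tends to $0$ as $T\to\infty$ with $\cX$ and $r_0$ fixed, uniformly in the strategy.

\begin{lemma}\label{lem:relations} The following relations hold.
\begin{enumerate}[label=(\alph*)]
\item $\sum_aU_a\leq1$ and $\sum_bF^y_b\leq1+o(1)$, and both sums have trace $1$.
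\item $\sum_{z\in u_b}F^y_{b,u,z}=F^y_b+o(1)$.
\item The value of the strategy is at most
\[ \E_y\sum_{a,b}\ \sum_{z\in x(y,b),\ z\leq[\psi^y_b]_a}\tilde\tau\big(U_aF^y_{b,x(y,\cdot),z}\big)+o(1).\]
\item If $z\in u_b\cap u'_{b'}$ and $z'\in u'_{b'}\setminus\{z\}$, then $\tilde\tau(F^y_{b,u,z}F^{y'}_{b',u',z'})\leq K/r_0+o(1)$, where $K$ depends only on $\Psi$ and $\cX$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $f$ be a function of independent random variables $(X_t)_{t\in I}$, with values in the unit ball of a Hilbert space. If $I'\subset I$ is a uniform subset of a given size, then
\begin{equation}\label{eq:ES} \E\big\|\E[f\mid(X_t)_{t\in I'}]-\E f\big\|^2\leq|I'|/|I|.\end{equation}
Indeed, if $f=\sum_{S\subset I}f_S$ is the orthogonal (Efron--Stein) decomposition, the left-hand side is $\sum_{S\neq\emptyset}\mathbf P(S\subset I')\,\E\|f_S\|^2$. We apply this to the rows of $\bx$, with values in $L_2(\cN,\tau)$. By Jensen's inequality, the bound remains true if we condition only on lines drawn from the rows in $I'$. The sums over bits cost a factor at most $2^{r_0}$, which does not depend on $T$.

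(a) The assertions on $U_a$ are clear. Let $Q^y_b(\bx)$ be the sum of the projections of all the answers $(b,\zeta)$ to $(y,\bx)$. Then $\sum_bQ^y_b(\bx)=1$ and $\tilde\tau(F^y_b)=\E\,\tau(Q^y_b(\bx))$. Moreover $F^y_b(\omega)$ is at most the mean of $Q^y_b(\bx)$ conditioned on $z_i\in x_{t_i,b}$ for all $i$. This mean is $\E Q^y_b(\bx)+o(1)$, by \eqref{eq:ES} with $I'=\{t_1,\dots,t_r\}$.

(b) Fix $(t_i,z_i,\ell_i)_i$ and apply \eqref{eq:ES} to the remaining rows, with $I'=\{j\}$. This suffices, because a row equals $u$ with probability $|\cX|^{-|B|}$, which does not depend on $T$.

(c) Fix $b$, and consider the probability of winning with an answer $(b,\zeta)$. It can only increase if we check only the bits of the pairs $(t_{b,i},z_{b,i})_i$. Fix $y$, $r$, $j$, these pairs, their bits and the line $z=\zeta_j$. Alice's question is now a function of the pairs $(t_{b',i},z_{b',i})$ with $b'\neq b$. By \eqref{eq:ES}, conditioning on those pairs changes the mean of Bob's operator by $o(1)$ in mean square. So we may average the operators of the two players separately, and we obtain $U_a(\omega)$ and $F^y_{b,x(y,\cdot),z}(\omega)$. The operator $U_a$ is the same for all $b$ because Alice is not told the indices.

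(d) Let $C$ be the average of $F^y_b$ over $y$ and $b$. For $0\leq r\leq r_0$, let $\Gamma_r=\E\sum_\ell\tau(C(\omega)^2)$, where $\omega$ has length $r$, the mean is over rounds and lines, and the sum is over bits. We have $0\leq\Gamma_r\leq1$.

Let $C_{z,\ell}(\omega)$ be the value of $C$ at the list of triples obtained by appending $(j,z,\ell)$ to those of $\omega$. Thus $C_{z,1}$ is the average of $F^y_{b,u,z}$ over $y$, $b$ and the $u$ such that $z\in u_b$, and $C_{z,0}$ is the same average of $\sum_{z'\in u_b\setminus\{z\}}F^y_{b,u,z'}$. By (b), $C_{z,0}+C_{z,1}=C+o(1)$. Squaring and taking traces, we get
\[ 2\int\tilde\tau(C_{z,0}C_{z,1})\,d\lambda(z)=\frac1{r_0}\sum_{r<r_0}(\Gamma_r-\Gamma_{r+1})+o(1)\leq\frac1{r_0}+o(1).\]
The left-hand side is a linear combination of all the nonnegative numbers in (d), with positive coefficients that depend only on $\Psi$ and $\cX$.
\end{proof}

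\begin{proof}[Proof of Proposition~\ref{prop:compile}] For every $\cX$, choose $r_0$ and then $T$ so that all the errors in Lemma~\ref{lem:relations}, including $K/r_0$, are at most $1/|\cX|$. By Lemma~\ref{lem:complete}, it is enough to show that one of these games has synchronous value $\leq\val^{tr}(\Psi)+\eta$. Suppose not, and choose for each $\cX$ a synchronous strategy with a larger value.

We pass to the limit along an ultrafilter which contains the sets $\{\cX\mid\cX\supset\cX_0\}$. Consider the families $(g_\cX)$, with $g_\cX\in\tilde\cN_\cX$, which are bounded both in operator norm and in $L_1$ norm. Modulo null vectors, they form a Hilbert algebra for the scalar product $\lim\tilde\tau(h_\cX^*g_\cX)$. (Products are dense because $\|g\chi_{[0,t]}(|g|)\|_2^2\leq t\|g\|_1$.) So they generate a von Neumann algebra $\cN_\infty$ with a normal faithful semifinite trace such that $\tau(gh)=\lim\tilde\tau(g_\cX h_\cX)$, see \cite[Part I, Chapters 5 and 6]{Dix}. For a positive family, $\tau(g)=\sup_{t>0}\tau(g^2(g+t)^{-1})\leq\lim\tilde\tau(g_\cX)$.

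We obtain positive elements $U_a$, $F^y_b$ and $F^y_{b,u,z}$ of $\cN_\infty$, where $u$ is now an arbitrary tuple of frames. By (a), $\sum_aU_a$ and $\sum_bF^y_b$ have norm and trace at most $1$. Relation (b) holds without error, and the products in (d) are zero.

For a frame $x$ and $z\in x$, let $\pi(x,z)$ be the supremum of the supports of the $F^y_{b,u,z}$, over all $y,b,u$ with $u_b=x$. By (d), $\pi(x,z)$ is orthogonal to $\pi(x',z')$ whenever $z\in x\cap x'$ and $z'\in x'\setminus\{z\}$. By (b), it follows that $\sum_{z\in x}\pi(x,z)$ is the support $e$ of $\sum_{y,b}F^y_b$. Hence $\pi(x,z)\leq\pi(x',z)$ for $z\in x\cap x'$, and by symmetry $\pi(z)=\pi(x,z)$ does not depend on $x$. Using (b) again,
\begin{equation}\label{eq:commute} F^y_{b,u,z}=\pi(z)F^y_b=F^y_b\pi(z).\end{equation}

Gleason's theorem \cite{Gle} says that, in real dimension $\geq3$, a nonnegative function on lines with the same sum on all frames is the restriction of a linear form. Applying it to $\varphi\circ\pi$ for all normal states $\varphi$, we see that $\pi$ extends linearly to real symmetric matrices. By the spectral theorem, $\pi(g^2)=\pi(g)^2$. Polarizing this identity, one checks that the elements $\pi(e_{ii})$ and $\pi(e_{ii})\pi(e_{ih}+e_{hi})$, $i\neq h$, form a system of matrix units. So $\pi$ extends to a unital $*$-homomorphism $B(\cK)\to e\cN_\infty e$.

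We can therefore write $e\cN_\infty e=B(\cK)\otimes\cN_0$, with trace $d^{-N}\Tr\otimes\tau_0$, and $F^y_b\in\cN_0$ by \eqref{eq:commute}. Define $\Phi\colon M_d(\C)\to\cN_0$ by
\[ \Phi(g)=\sum_a(d^{-N}\Tr\otimes\mathrm{id})\big(eU_ae\,\pi((g^{\mathsf T})_a)\big),\]
where $g^{\mathsf T}$ is the transpose. This map is completely positive by Choi's criterion, and $\Phi(1)$ has norm and trace at most $1$. By \eqref{eq:commute}, the bound in (c) converges to
\[ \E_y\sum_{a,b}\tau\big(U_a\pi([\psi^y_b]_a)F^y_b\big)=\E_y\sum_b\tau_0\big(\Phi([\psi^y_b])F^y_b\big)\leq\val^{tr}(\Psi).\]
This contradicts the choice of the strategies.
\end{proof}

\subsection{End of the proofs}

\begin{corollary}\label{cor:example} For $\gamma\in(0,1]$ and $\eta>0$, there is a synchronous game $\cG$ with $\val^s(\cG)\leq576\gamma^2$ which has a finite-dimensional strategy of value $\geq1-\eta$ and defect $\leq1-\gamma$.
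\end{corollary}
\begin{proof} If $\gamma>\frac1{16}$, take the game with one question and one answer. Otherwise let $m=\lfloor\frac1{8\gamma}\rfloor$, so that $m\geq2$ and $m\geq\frac1{12\gamma}$. After decreasing $\eta$ if necessary, Propositions~\ref{prop:steering} and~\ref{prop:compile} give a game with $\val^s(\cG)\leq4/m^2\leq576\gamma^2$, and a strategy of value $\geq1-\eta$ and defect $\leq1-\frac1{8m}\leq1-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)] Choose $\gamma\in(1-\frac\varepsilon\alpha,1]$ with $576\gamma^2\leq600(1-\frac\varepsilon\alpha)^2$, and $\eta>0$ with $\alpha(1-\gamma)+\eta\leq\varepsilon$. Let $\cG$ be given by Corollary~\ref{cor:example}. By \eqref{eq:split}, the game $\cG_\alpha$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}(2)] With probability $w$, play the game of Corollary~\ref{cor:example} for $\gamma=1-\delta/w$. With probability $1-w$, ask two distinct new questions, in a random order, on which every pair of answers loses. Extend the strategy by giving a fixed answer to the new questions. Its value is at least $w-\eta$ and its defect is at most $w(1-\gamma)=\delta$. The synchronous value is at most $576w\gamma^2=576(w-\delta)^2/w\leq2304(\sqrt w-\sqrt\delta)^2$.
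\end{proof}

\end{document}
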